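\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}

\title{A Kirillov--Tuy theorem for symmetric $m$-tensor fields\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the ray transform of symmetric $m$-tensor fields over the geodesics that meet a curve, in dimension $n\ge3$. The metric is smooth and simple, and satisfies an upper curvature bound which holds, for instance, in nonpositive curvature. We prove that these $n$-dimensional data determine a smooth field up to a potential field, for a generic curve satisfying a Kirillov--Tuy condition. Among Kirillov--Tuy curves without mirror points, an open and dense set gives uniqueness in $L^2$ and Lipschitz stability.
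\end{abstract}

\section{Introduction}

Let $(N,g)$ be a smooth simple manifold of dimension $n\ge3$. Thus $N$ is compact and connected, has strictly convex boundary, and has no trapped geodesics or conjugate points. Let $M\subset N^\circ$ be a simple subdomain. We regard a symmetric $m$-tensor field as the polynomial $f(x,v)=f_{i_1\cdots i_m}(x)v^{i_1}\cdots v^{i_m}$. Fix global coordinates and an orthonormal frame on $N$, and let $\ell_{a,\omega}$ be the geodesic leaving $a$ in the direction $\omega\in\mathbb S^{n-1}$. For $f$ supported in $M$, put
\[
\Dc f(a,\omega)=\int_0^{t_+(a,\omega)}f\big(\ell_{a,\omega}(t),\dot\ell_{a,\omega}(t)\big)\,\D t ,
\]
where $t_+$ is the exit time from $N$. A \emph{curve} is a map $\g:I\to N^\circ\setminus M$, where $I\subset\R$ is a finite union of compact intervals. The restricted ray transform is
\[
\Rc_\g f(s,\omega)=\Dc f(\g(s),\omega).
\]
It depends on $n$ variables, as $f$ does. It annihilates the potential fields $dw$, where $d$ is the symmetrized covariant derivative and $w\in H^1_0(M)$. The question is whether it determines the solenoidal component $f^s$, the projection of $f$ onto the orthogonal complement $\Hc$ of the potential fields in $L^2(M)$.

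In Euclidean space the answer is yes when every hyperplane through $M$ meets $\g$ often enough. This is due to Kirillov \cite{Ki} and Tuy \cite{Tuy} for functions, and to Vertgeim \cite{V} and Denisjuk \cite{De} for tensors. Their formulas use the fact that hyperplanes are totally geodesic. Boman and Quinto \cite{BQ} proved support theorems for analytic line complexes. On Riemannian manifolds, Greenleaf and Uhlmann \cite{GU} recovered singularities of functions from admissible complexes of geodesics. Euclidean results of this microlocal kind were obtained by Ramaseshan \cite{Ra} for vector fields and by Krishnan and Mishra \cite{KM} for all ranks; see also \cite{KMS}. Krishnan and Mishra asked for an extension to Riemannian manifolds.

Much more is known for open sets of geodesics, which form a data set of dimension $2n-2$. Stefanov and Uhlmann \cite{SU2} treated analytic and generic metrics, and Uhlmann and Vasy \cite{UV} treated convex foliations. The recent preprint \cite{TT} obtains solenoidal injectivity with full data on every simple manifold, and \cite{LS} treats local problems on surfaces. We know of no published uniqueness theorem for sources on a curve and a general smooth metric.

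In this article we prove such a theorem, for tensors of every rank. The conclusion is exact recovery of $f^s$, with no artifact and no smoothing error. Two difficulties appear that are absent in Euclidean space. First, two points of one geodesic may produce the same singularity in $\Rc_\g f$, although there are no conjugate points. Second, ellipticity leaves a finite-dimensional kernel, and analytic microlocal analysis cannot remove it because $g$ is only smooth. We show that a kernel which survives all small motions of $\g$ is invisible from an open set of sources. We then exclude this possibility, using the fact that the geodesic equation is polynomial in the velocity.

The results have two limitations. They concern generic curves, and they require the curvature bound of Definition \ref{def:sturm}. We do not know whether either restriction is necessary.

The elliptic argument follows Stefanov and Uhlmann \cite{SU1,SU2}. Carleman weights in the vertical frequency were introduced by Paternain and Salo \cite{PS}, and the use of analyticity in only some of the variables goes back to Tataru \cite{Ta}. The preprints \cite{TT,LS} also argue by local statements on the sphere bundle, and \cite{LS} shows that a partial integral is polynomial in the direction, as we do. We use none of their results, but they may overlap with the auxiliary results of \S\ref{sec:an}--\ref{sec:open}, for which we claim no priority.

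The main results are stated in \S\ref{sec:prelim}. We prove an elliptic estimate in \S\ref{sec:micro} and vary the curve in \S\ref{sec:vary}. Open sets of sources are treated in \S\ref{sec:an}--\ref{sec:open}. The proofs are completed in \S\ref{sec:proofs}, and \S\ref{sec:ex} contains examples.

\section{Preliminary definitions and statement of the main results}\label{sec:prelim}

\subsection{Intersections and mirror points}

Let $\theta(x,a)$ be the unit velocity at $x$ of the geodesic from $a$ to $x$. Fix $(x,\xi)\in T^*M\setminus0$. An \emph{intersection} for $(x,\xi)$ is a parameter $s\in I^\circ$ such that $\xi\cdot\theta(x,\g(s))=0$. This says that $\g(s)$ lies on the hypersurface $\exp_x(\xi^\perp)$. The \emph{direction} of the intersection is $\theta(x,\g(s))$. The intersection is \emph{transversal} if $\xi\cdot\p_s\theta(x,\g(s))\ne0$.

A subset of $\xi^\perp$ is \emph{determining} if no nonzero homogeneous polynomial of degree $m$ on $\xi^\perp$ vanishes on it. For $m=0$ this means that it is nonempty. For $n=3$ it means that it contains $m+1$ pairwise independent vectors.

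\begin{definition}
A $C^1$ curve satisfies the \emph{redundant Kirillov--Tuy condition} of order $m$ if every $(x,\xi)\in T^*M\setminus0$ has a finite set of transversal intersections whose directions remain determining when any $2n-1$ of these intersections are discarded.
\end{definition}

Given an intersection $s$, let $\ell$ be the geodesic with $\ell(0)=\g(s)$ and $\ell(t_0)=x$. Let $J$ be the Jacobi field with $J(t_0)=0$ and $J'(t_0)=\xi^\sharp$. For $t>0$, let $J_t$ be the Jacobi field with $J_t(0)=J(0)$ and $J_t(t)=0$, and put
\[
\sigma(t)=\langle J_t'(0),\g'(s)\rangle .
\]
Since there are no conjugate points, $t\mapsto J_t'(0)$ is injective. Take the Wronskian of $\p_tJ_t$ with the normal Jacobi field that vanishes at $t_0$ and whose initial value is the normal part of $\g'(s)$. This gives $\sigma'(t_0)=\xi\cdot\p_s\theta(x,\g(s))$.

\begin{definition}
A \emph{mirror point} of the intersection is a point $\ell(t)\in M$ with $t\ne t_0$ and $\sigma(t)=\sigma(t_0)$. The intersection is \emph{regular} if $\sigma'\neq0$ at $t_0$ and at every mirror point. A curve is \emph{$j$-complete} if every $(x,\xi)\in T^*M\setminus0$ has regular intersections, each with at most $j$ mirror points, whose directions are determining.
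\end{definition}

A regular intersection has finitely many mirror points. It persists under small changes of $(x,\xi)$ and $C^1$-small changes of $\g$, and the number of mirror points does not increase. Hence $j$-completeness is open in the $C^1$ topology, and so is the redundant Kirillov--Tuy condition.

In constant curvature a transversal intersection has no mirror points, so $0$-completeness is the usual Kirillov--Tuy condition with transversal intersections. Curves of both kinds exist on every simple manifold; see \S\ref{sec:ex}.

\subsection{Statement of the main results}

\begin{definition}\label{def:sturm}
Along a unit speed geodesic $\ell$, let $\kappa(t)$ be the maximum of $0$ and the sectional curvatures of the planes containing $\dot\ell(t)$. We say that $M$ satisfies the \emph{Sturm condition} if, on every geodesic segment in $M$, no nonzero solution of $\vartheta''+\kappa\vartheta=0$ vanishes twice.
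\end{definition}

This holds in nonpositive curvature. It also holds if the curvature is at most $\kappa_0>0$ and $\operatorname{diam}M<\pi/\sqrt{\kappa_0}$.

\begin{theorem}\label{thm:stable}
Let $M$ satisfy the Sturm condition, and let $m\ge0$. The set of smooth $0$-complete curves has a subset, open and dense in the $C^\infty$ topology, for each member of which
\begin{equation}\label{eq:stab}
\|f^s\|_{L^2(M)}\le C\|\Rc_\g f\|_{H^{1/2}(I\times\mathbb S^{n-1})},\qquad f\in L^2(M).
\end{equation}
\end{theorem}

The next theorem makes no assumption about mirror points.

\begin{theorem}\label{thm:generic}
Let $M$ satisfy the Sturm condition, and let $m\ge0$ and $1\le r<\infty$. A residual set of the $C^r$ curves satisfying the redundant Kirillov--Tuy condition of order $m$ has the following property. If $f$ is smooth on $N$, supported in $M$, and $\Rc_\g f=0$, then $f=dw$ with $w$ smooth and supported in $M$.
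\end{theorem}

Theorem \ref{thm:stable} gives local uniqueness in the formally determined travel time problem.

\begin{corollary}\label{cor}
Let $m=0$ and let $\g$ be a smooth curve satisfying \eqref{eq:stab}. There are $k$ and $\e>0$ with the following property. If $f$ is supported in $M$, $\|f\|_{C^k}<\e$, and $g$ and $(1+f)^2g$ have the same distances between $\g(I)$ and $\p N$, then $f=0$.
\end{corollary}

\section{Microlocal properties of $\Rc_\g$}\label{sec:micro}

This section and the next hold on every simple manifold. To separate mirror points we use derivatives in the source position. For a smooth curve put
\[
\Rc^\alpha_\g f=(\p_a^\alpha\Dc f)(\g(s),\omega),\qquad
\|f\|_{\g,j}=\sum_{|\alpha|\le j}\|\Rc_\g^\alpha f\|_{H^{1/2-|\alpha|}},
\]
and let $V_j(\g)=\{f\in\Hc:\|f\|_{\g,j}=0\}$. We allow complex-valued fields.

Let $\xi\perp\dot\ell_{a,\omega}(t)$, and write $(\mu,\eta)$ for the pullback of $\xi$ by $(a,\omega)\mapsto\ell_{a,\omega}(t)$. Let $J$ be the Jacobi field with $J(t)=0$ and $J'(t)=\xi^\sharp$. Constancy of the Wronskian shows that $\eta=-J(0)$, and that $\mu$ equals $J'(0)$ plus a term depending only on $(a,\omega,\eta)$.

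As in \cite{GU}, $\Rc_\g$ is a Fourier integral operator of order $-1/2$. Its canonical relation sends $\xi$ to $(\mu\cdot\g'(s),\eta)$, and its principal symbol is a nonzero multiple of $f\mapsto f(x,\theta)$. The operator $\Rc^\alpha_\g$ has the same relation, and its symbol has the extra factor $(\I\mu)^\alpha$. Thus the other covectors over $M$ with the same image as $(x,\xi)$ lie exactly over the mirror points. The relation is locally a canonical graph where $\sigma'\ne0$.

\begin{proposition}\label{prop:ell}
Let $\g_0$ be smooth and $j$-complete.
\begin{enumerate}
\item[(a)] The space $V_j(\g_0)$ is finite-dimensional. Each of its elements differs by a potential field from a smooth field on $N$ supported in $M$.
\item[(b)] There is $C$ such that $\|f\|_{L^2}\le C\|f\|_{\g,j}$ for all $f\in\Hc$ orthogonal to $V_j(\g_0)$ and all $\g$ in a $C^\infty$ neighbourhood of $\g_0$.
\end{enumerate}
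\end{proposition}

\begin{proof}
Consider a regular intersection for $(x_0,\xi_0)$ with $k\le j$ mirror points, and let $\varpi_0$ be the corresponding data covector. Near $\varpi_0$, and over a small neighbourhood of $M$, the canonical relation is a union of graphs $C_0,\dots,C_k$, where $C_0$ contains $(x_0,\xi_0)$. On $C_i$ we regard $\mu$ as a function $\mu_i(\varpi)$. We have $\mu_i\ne\mu_0$ for $i\ge1$, since $t\mapsto J_t'(0)$ is injective.

Let $\chi$ be a conic cutoff near $\varpi_0$. Choose pseudodifferential operators $Q_\alpha$ of order $1/2-|\alpha|$, microsupported near $\varpi_0$, whose principal symbols satisfy
\[
\sum_{|\alpha|\le j}q_\alpha(\varpi)(\I\mu)^\alpha=\chi(\varpi)|\varpi|^{1/2-2k}\prod_{i=1}^k(\mu_0-\mu_i)\cdot(\mu-\mu_i).
\]
Then $\sum Q_\alpha\Rc^\alpha_\g$ has order $0$ on $C_0$ and order $-1$ on the other graphs. Compose it with an operator of order $0$ associated with $C_0^{-1}$ and elliptic at the point in question. By the calculus for canonical graphs \cite[Ch.~25]{H}, the result is $A+K$, where $K$ gains one derivative in every Sobolev space and $A$ is pseudodifferential of order $0$. The symbol of $A$ at $(x_0,\xi_0)$ is a nonzero multiple of $f\mapsto f(x_0,\theta)$.

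By completeness and compactness, finitely many such operators $A$, together with the divergence, form a system with injective symbol over a slightly larger domain $M_1$. Indeed, a tensor annihilated by contraction with $\xi$ is determined by its restriction to $\xi^\perp$.

Let $P$ be a parametrix for $\operatorname{div}d$ composed with $\operatorname{div}$, with kernel supported close to the diagonal. For $m=0$ take $P=0$. For $f\in L^2(M)$, put $h=f-dPf$. Then $h$ is supported in $M_1^\circ$, the map $f\mapsto\operatorname{div}h$ is smoothing, and $\Rc_\g^\alpha h=\Rc^\alpha_\g f$. Ellipticity gives
\[
\|h\|_{L^2}\le C\big(\|f\|_{\g,j}+\|f\|_{H^{-1}}\big).
\]
If $\|f\|_{\g,j}=0$, the same argument gains one derivative at a time, so $h$ is smooth.

On the shell $E=M_1^\circ\setminus M$ we have $dPf=-h$. The symbol of $d$ is injective at every nonzero complex covector. Hence the Korn inequality of Smith \cite{Sm} applies: if $w\in H^1(E)$ and $dw\in H^l(E)$, then $w\in H^{l+1}(E)$ and
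\[
\|w\|_{H^{l+1}(E)}\le C_l\big(\|dw\|_{H^l(E)}+\|w\|_{L^2(E)}\big).
\]
Extend $Pf|_E$ into $M$ as a field $w$, with control of the $H^1$ norm, and smoothly if $h$ is smooth. Then $Pf-w\in H^1_0(M)$ and $f-d(Pf-w)=h+dw$. This proves the regularity statement in (a), and the estimate
\begin{equation}\label{eq:fred}
\|f^s\|_{L^2}\le C\big(\|f\|_{\g,j}+\|f\|_{H^{-1}}\big).
\end{equation}
The constant depends on finitely many derivatives of $\g$ and is uniform near $\g_0$. Compactness of $L^2\to H^{-1}$ completes the proof of (a).

If (b) fails, there are $\g_i\to\g_0$ and unit vectors $f_i\in\Hc$, orthogonal to $V_j(\g_0)$, with $\|f_i\|_{\g_i,j}\to0$. Every weak limit of $f_i$ lies in $V_j(\g_0)$ and is therefore zero. So $f_i\to0$ in $H^{-1}$, contradicting \eqref{eq:fred}.
\end{proof}

\section{Variation of the curve}\label{sec:vary}

\begin{proposition}\label{prop:vary}
Every nonempty open set $\Oc$ of smooth $j$-complete curves contains a curve $\g$ with the following property. There is $\e_0>0$ such that $\Dc f(a,\cdot)=0$ for all $f\in V_j(\g)$ and all $a$ within coordinate distance $\e_0$ of $\g(I)$.
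\end{proposition}

\begin{proof}
Write $V=V_j$. By Proposition \ref{prop:ell}(b), the orthogonal projection $V(\g)\to V(\g_0)$ is injective for $\g$ near $\g_0$. Choose a curve in $\Oc$ at which $\dim V$ is least, and shrink $\Oc$ to a convex neighbourhood of it on which $\dim V$ is constant.

Let $\g\in\Oc$, $f\in V(\g)$ and $\g_\e=\g+\e b$, with $b$ smooth. For small $\e$ the projection $V(\g_\e)\to V(\g)$ is bijective. So there is $h_\e\perp V(\g)$ with
\begin{equation}\label{eq:he}
f+h_\e\in V(\g_\e),\qquad\|h_\e\|_{L^2}\le C\|f\|_{\g_\e,j}.
\end{equation}
By Proposition \ref{prop:ell}(a), $\Dc f$ is smooth. Hence $h_\e/\e$ is bounded, and any weak limit $h\perp V(\g)$ satisfies
\begin{equation}\label{eq:lin}
\Rc^\alpha_\g h=-\,b(s)\cdot(\nabla_a\p_a^\alpha\Dc f)(\g(s),\omega),\qquad|\alpha|\le j.
\end{equation}
By linearity, such an $h$ also exists for complex $b$.

Take $b=e^{\I\lambda s}b_0(s)e_i$, with $b_0\in C_c^\infty(I^\circ)$ and $e_i$ a coordinate vector. The right side of \eqref{eq:lin} is then $e^{\I\lambda s}\psi_\alpha$, with $\psi_\alpha$ smooth and independent of $\lambda$. Proposition \ref{prop:ell}(b) gives $\|h\|_{L^2}=O(\lambda^{1/2})$.

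On the other hand, $(\Rc^\alpha_\g)^*(e^{\I\lambda s}\psi_\alpha)(x)$ has the form $\int e^{\I\lambda s}\Psi(x,s)\,\D s$, where $\Psi$ is smooth on $M\times I$ and compactly supported in $s$. It is therefore $O(\lambda^{-\infty})$. Pairing \eqref{eq:lin} with $e^{\I\lambda s}\psi_\alpha$ and letting $\lambda\to\infty$, we get $\psi_\alpha=0$. Thus $V_j(\g)=V_{j+1}(\g)$ for every $\g\in\Oc$.

Now \eqref{eq:he} improves to $\|h_\e\|=O(\e^2)$. So along any line segment in $\Oc$, the orthogonal projection onto $V$ has derivative zero at every point. It follows that $V$ is constant on $\Oc$. Apply this to the translates of $\g$ by small constant vectors.
\end{proof}

\section{Analyticity in the velocity}\label{sec:an}

Let $W\subset N^\circ\setminus M$ be open. Suppose that $f$ is smooth on $N$, supported in $M$, and that $\Dc f(a,\cdot)=0$ for $a\in W$. Let $\Uc\subset TN^\circ\setminus0$ be the open set of vectors whose maximal geodesic meets $W$. For $(x,v)\in\Uc$, let $u(x,v)$ be the integral of $f$ over the past of this geodesic. Then $u$ is smooth and homogeneous of degree $m-1$ in $v$, and
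\[
Xu=f,\qquad X=v\cdot\p_x-\Gamma(x)(v,v)\cdot\p_v .
\]
Moreover $u=0$ for $x\notin M$, because each geodesic meets $M$ in at most one segment.

In coordinates $x=(t,y)$ and $v=(1,p)$, the equation becomes
\begin{equation}\label{eq:chart}
(\p_t+p\cdot\p_y+F\cdot\p_p+F_0)u=f,\qquad F^i=p^i\,\Gamma^0(v,v)-\Gamma^i(v,v),\quad F_0=(1-m)\Gamma^0(v,v).
\end{equation}
The coefficients are smooth in $x$ and polynomial in $p$.

\begin{proposition}\label{prop:an}
Suppose that $M$ satisfies the Sturm condition. Then, near each point of $\Uc$, the function $u$ extends to a smooth function of $(x,v)$, with $v$ complex, which is holomorphic in $v$.
\end{proposition}

Fix a geodesic in $\Uc$ that meets $M$. Use Fermi coordinates $(t,y)$ along it, over a compact interval $I_0$ whose ends lie just outside $M$. Then $F=-R(t)y+O(|y|^2+|p|^2)$ and $F_0=O(|y|)$, where $R(t)$ is the symmetric curvature matrix. By the Sturm condition, we can choose $I_0$ and a smooth $\vartheta>0$ on it with $-\vartheta''/\vartheta>\kappa$. Let $\eta$ be dual to $p$, let $k$ be a large even integer, and put
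\[
L_0=\p_t+p\cdot\p_y-Ry\cdot\p_p,\qquad\Lambda=(k^2+|\eta|^2)^{1/2}.
\]
We also write $\Lambda$ for the corresponding Fourier multiplier.

\begin{lemma}\label{lem:carl}
Let $Q\subset I_0^\circ\times\R^{2n-2}$ be bounded and open. Let $P=L_0+G\cdot\p_p+kG_0$, where $G$ and $G_0$ are real and polynomial in $p$, of bounded degree. Suppose that their coefficients, with a fixed number of derivatives, are bounded by a sufficiently small $\e$. Then, for all large even $k$,
\[
\|\vartheta^{-k}\Lambda^k\psi\|\le\|\vartheta^{-k}\Lambda^kP\psi\|,\qquad\psi\in C_c^\infty(Q).
\]
\end{lemma}

\begin{proof}
Put $w=\vartheta^{-k}\Lambda^k\psi$ and $D=-\I\p_y$. After Fourier transformation in $p$, the skew-symmetric operator $L_0$ is $\p_t-D\cdot\p_\eta-\I Ry\cdot\eta$. Its conjugate by $\vartheta^{-k}\Lambda^k$ is $L_0+S$, where
\[
S=k(\vartheta'/\vartheta+b),\qquad b=\Lambda^{-2}\eta\cdot D .
\]
A direct computation gives
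\[
k^{-1}[S,L_0]=-\frac{\vartheta''}{\vartheta}-\frac{R\eta\cdot\eta}{\Lambda^2}+\frac{|D|^2}{\Lambda^2}-2b^2+\Big(\frac{\vartheta'}{\vartheta}\Big)^2 .
\]
The first two terms have a positive lower bound. Also $b^2\le|D|^2/\Lambda^2$, and for any $c>0$ we have $(1+c)b^2\le(1+2c)(\vartheta'/\vartheta)^2+C_cS^2/k^2$. Taking $c$ small, we obtain
\begin{equation}\label{eq:comm}
[S,L_0]\ge ck\big(1+\Lambda^{-2}|D|^2\big)-Ck^{-1}S^2 .
\end{equation}

Since $k$ is even, $\Lambda^k$ is a differential operator, so we may cut off the coefficients of $G$ and $G_0$ outside a neighbourhood of $\overline Q$. By Leibniz' rule, the conjugate of $G\cdot\p_p+kG_0$ is $G\cdot\p_p$ plus a fixed finite number of terms $a(t,y,p)\,q(D_p)$. Here $a$ has compact support and size $O(\e)$. Each $q$ is either $\eta_i\Lambda^{-k}\p^\alpha\Lambda^k$ with $|\alpha|\ge1$, or $k\Lambda^{-k}\p^\alpha\Lambda^k$. Hence $|\p^\beta q|\le C_\beta k\Lambda^{-|\beta|}$.

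Write the conjugated perturbation as $B'+B''$, with $B'$ skew-symmetric and $B''$ symmetric. Then $\|B''\|\le C\e k$. Commuting one of our multipliers with a function of $p$ gains a factor $\Lambda^{-1}$, uniformly in $k$. Commuting $D$ with a coefficient removes $D$. Since $\Lambda\ge k$, each of
\[
[S,B'],\qquad[B'',L_0],\qquad[B'',B']
\]
therefore has quadratic form bounded by $C\e k\,(\|w\|+\|\Lambda^{-1}Dw\|)\|w\|$. Finally,
\[
\|(L_0+B'+S+B'')w\|^2\ge\|(S+B'')w\|^2+\langle[S+B'',L_0+B']w,w\rangle .
\]
Use \eqref{eq:comm} and $\|Sw\|^2\le2\|(S+B'')w\|^2+C\e^2k^2\|w\|^2$. For small $\e$ and large $k$, the right side is at least $ck\|w\|^2/2\geq\|w\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:an}]
We use an iteration of Morrey--Nirenberg type \cite{MN}. Label the nearby geodesics $(y_Z(t),p_Z(t))$ by their initial data $Z\in\R^{2n-2}$. Let $T(Z,\e)$ be the tube of radius $\e$ in $(y,p)$ around such a curve, and put
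\[
\mathsf N(Z,\e)=\max_{|\alpha|\le k}(\e/k)^{|\alpha|}\|\p_p^\alpha u\|_{L^2(T(Z,\e))}.
\]
Center the variables $(y,p)$ on $(y_Z,p_Z)$ and divide them by $\e$. Equation \eqref{eq:chart} becomes $(L_0+G\cdot\p_p+F_0)u=f$, where $G$ and $F_0$ are $O(|Z|+\e)$ with all derivatives on bounded sets.

Let $\phi(t,y,p)$ be a positive definite quadratic form in $(y,p)$ with $L_0\phi=0$, namely the squared norm of the initial data for the flow of $L_0$. Choose $C_0$ and $\rho>2$ so that $\phi\le C_0$ for $|(y,p)|\le1$ and $\phi\ge C_0+1$ for $|(y,p)|\ge\rho-1$. Choose $\chi(y,p)$ equal to $1$ for $|(y,p)|\le\rho-1$ and supported in $|(y,p)|<\rho$. We may require $|\p_p^\alpha\nabla\chi|\le C(Ck)^{|\alpha|}$ for $|\alpha|\le k$ \cite[Theorem 1.4.2]{H}.

For $A\ge1$, apply Lemma \ref{lem:carl} to $\psi=\chi e^{-kA\phi}u$, with $kG_0=F_0+kA\,G\cdot\p_p\phi$. This is allowed when $|Z|+\rho\e\le r$, for a small $r=r(A)$, and $u$ vanishes near the ends of $I_0$. The function $P\psi$ consists of $\chi e^{-kA\phi}f$ and a multiple of $e^{-kA\phi}u$ supported where $\nabla\chi\ne0$.

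The norm $k^{-k}\|\Lambda^k\psi\|$ is equivalent to $\max_{|\alpha|\le k}k^{-|\alpha|}\|\p_p^\alpha\psi\|$ up to a factor $C^k$. Cauchy's inequalities on polydiscs of radius $1/A$ give $|\p_p^\alpha e^{\pm kA\phi}|\le C^k(kA)^{|\alpha|}e^{\pm kA\phi}$ for $|\alpha|\le k$. Since $f$ is a polynomial in $p$, we obtain
\begin{equation}\label{eq:iter}
\mathsf N(Z,\e)\le C_A^k+(CA^2e^{-A})^k\,\mathsf N(Z,\rho\e),
\end{equation}
where $C$ does not depend on $A$.

The tube $T(Z,\rho\e)$ is covered by a bounded number of tubes $T(Z',\e/2)$ with $|Z'-Z|\le C\e$. Put $\e(Z)=c_0(r-|Z|)$, with $c_0$ so small that $\e(Z')/\e(Z)\in[1/2,2]$ in this covering. The number $\mathsf N=\sup_{|Z|<r}\mathsf N(Z,\e(Z))$ is finite because $u$ is smooth. By \eqref{eq:iter},
\[
\mathsf N\le C_A^k+(C'A^2e^{-A})^k\,\mathsf N .
\]
Choosing $A$ large, we conclude that $\mathsf N\le2C_A^k$. Hence $\|\p_p^\alpha u\|\le C(C|\alpha|)^{|\alpha|}$ on a fixed tube.

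To include derivatives in $x$, let $\tilde u$ be $u$ times a fixed cutoff in $x$ and a cutoff in $p$ as above, with $k=2|\alpha|$. Integration by parts gives
\[
\|\p_x^\beta\p_p^\alpha\tilde u\|^2\le\|\p_x^{2\beta}\tilde u\|\,\|\p_p^{2\alpha}\tilde u\|\le C_\beta(C|\alpha|)^{2|\alpha|},
\]
with $C$ independent of $\beta$. Sobolev embedding completes the proof.
\end{proof}

\section{Continuation to complex velocities}\label{sec:complex}

This section is local and holds for any smooth metric. Write $x=(x_0,x_1,x'')\in\R\times\R\times\R^{n-2}$. Let $f$ be a smooth $m$-tensor field near $0$ which vanishes for $x_1<0$.

A \emph{local solution at} $z\in\C^n\setminus0$ is a smooth function $u(x,v)$ near $(0,z)$ which is holomorphic and homogeneous of degree $m-1$ in $v$, satisfies $Xu=f$, and vanishes for $x_1<0$. Both lemmas below use the weight
\[
\vp(x)=-x_1+Kx_1^2-|x|^2,\qquad|x|\le1/K,
\]
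with $K$ large. On this ball $|\nabla\vp|\le5$, and $\vp\le-|x|^2$ where $x_1\ge0$.

The first lemma is an analogue of Hartogs' lemma.

\begin{lemma}\label{lem:hartogs}
If there is a local solution at $e_0=(1,0,0)$, then there is one at $(1,\zeta,0)$ for every $\zeta\in\C\setminus\R$.
\end{lemma}

\begin{proof}
Use the chart $v=(1,\zeta,w)$, $w\in\C^{n-2}$, and fix a compact set $\mathcal K\subset\C\setminus\R$. We prove that for every small $\delta>0$ there is $c>0$ with the following property. Let $\zeta_*\in\mathcal K$, and suppose that a solution exists near $\{0\}\times\{|\zeta-\zeta_*|\le\delta,\ w=0\}$. Then it continues to a neighbourhood of the corresponding disc of radius $(1+c)\delta$. The lemma follows by moving $\zeta_*$, in finitely many steps, along a path in a half-plane that starts near $0$.

Suppose the solution is defined for $|w|\le r$ and small $x$. Replace $w$, $(x_0,x_1)$ and $x''$ by $rw$, $\varrho(x_0,x_1)$ and $\varrho rx''$. The operator in \eqref{eq:chart} becomes
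\[
\p_0+\zeta\p_1+w\cdot\p''+\text{(terms without $x$-derivatives)},
\]
and the coefficients of the last terms are $O(\varrho/r)$. We take $\varrho/r$ as small as needed. All constants that determine $c$ will then be independent of $r$ and of $u$. Expand
\[
u=\sum u_{j\beta}(x)(\zeta-\zeta_*)^jw^\beta,\qquad|\p_x^\alpha u_{j\beta}|\le C_\alpha\delta^{-j}\quad(|x|\le1).
\]

\emph{A weighted sequence.} For a small $\e>0$ and a large integer $\lambda$, put
\[
\omega_{j\beta}=\delta^je^{-\e(j-\lambda)^2/\lambda}(\beta!)^{1/2}(4\lambda)^{-|\beta|/2}.
\]
Let $\chi(x)$ equal $1$ for $|x|\le1/(2K)$ and be supported in $|x|<1/K$. Define $h_{j\beta}=\chi e^{\lambda\vp}\omega_{j\beta}u_{j\beta}$ in the window $|j-\lambda|\le\lambda/2$, $|\beta|\le\lambda$, and $h_{j\beta}=0$ elsewhere. We use the norm of $L^2(\R^n;\ell^2)$.

On weighted sequences, multiplication by $\zeta-\zeta_*$ and by $w_i$ become weighted shifts $E$ and $W_i$. Their weights are $\delta e^{-\e(2j-2\lambda-1)/\lambda}$ and $(\beta_i/4\lambda)^{1/2}$. Also $\p_{w_i}$ becomes $4\lambda W_i^*$, and $\p_\zeta$ becomes $\lambda Y$, where $Y$ is a backward shift in $j$. On the window, enlarged by any bounded amount, these operators and their adjoints are bounded, and all their commutators are $O(\lambda^{-1})$. More precisely,
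\[
\|E\|\le2\delta,\quad\|W_i\|\le1,\quad[E^*,E]\ge-C\e/\lambda,\quad[W_i^*,W_l]=\delta_{il}/4\lambda,
\]
and $E$ commutes with $W_i$ and $W_i^*$. The conjugated operator is
\[
P=\sum_iA_i\tilde\p_i+\lambda B(x),\qquad A=(1,\zeta_*+E,W),\quad\tilde\p=\p_x-\lambda\nabla\vp .
\]
Here $B$ is a polynomial in $E,Y,W,W^*$ whose coefficients are $O(\varrho/r)$ in $C^1$.

The polynomial $f$ has no coefficients in the window. So $Ph$ consists only of terms from $\nabla\chi$ and from the edges of the window. At these edges $\delta^{-j}\omega_{j\beta}\le C(e^{-\e\lambda/4}+2^{-\lambda})$. Therefore
\begin{equation}\label{eq:small}
\|Ph\|\le Ce^{-c_1\lambda},
\end{equation}
with $c_1>0$ depending only on $\e$ and $K$.

\emph{A lower bound for $P$.} We have $\|Ph\|^2\ge\langle[P^*,P]h,h\rangle$ and $[\tilde\p_i^*,\tilde\p_l]=2\lambda\vp_{il}$. The part of this quadratic form not involving $B$ is
\[
\sum_{i,l}\langle[A_i^*,A_l]\tilde\p_lh,\tilde\p_ih\rangle+2\lambda\sum_{i,l}\vp_{il}\langle A_i^*h,A_l^*h\rangle .
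\]
The part involving $B$ is $O(\varrho/r)\,(\lambda\|h\|^2+\lambda^{-1}\|\tilde\p h\|^2)$. For small $\delta$ we have $\|A_1^*h\|\ge c\|h\|$. Hence, for small $\varrho/r$,
\begin{equation}\label{eq:low}
\|Ph\|^2\ge\frac1{4\lambda}\|\tilde\p''h\|^2-\frac{C\e}{\lambda}\|\tilde\p h\|^2+\lambda(cK-C)\|h\|^2 .
\end{equation}
The operator $\p_0+\zeta_*\p_1$ is elliptic in $(x_0,x_1)$, uniformly for $\zeta_*\in\mathcal K$. Comparing it with $P$, and absorbing $E\tilde\p_1h$ for small $\delta$, we get
\[
\|\tilde\p h\|\le C\big(\|Ph\|+\lambda\|h\|+\|\tilde\p''h\|\big).
\]
These constants do not depend on $K$ or $\e$. Insert this in \eqref{eq:low}, and choose $\e$ small and then $K$ large. We obtain $\|h\|\le\|Ph\|$ for large $\lambda$.

\emph{Conclusion.} Take $j=\lambda$ and use \eqref{eq:small}. There is $\e_1>0$ such that $(4\lambda)^{|\beta|/2}(\beta!)^{-1/2}\le e^{c_1\lambda/4}$ for $|\beta|\le\e_1\lambda$. On a ball about $0$ where $\chi=1$ and $\vp\ge-c_1/4$, this gives
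\[
\|u_{\lambda\beta}\|_{L^2}\le C\delta^{-\lambda}e^{-c_1\lambda/2},\qquad|\beta|\le\e_1\lambda .
\]
Interpolation with the original Cauchy bounds gives the same estimate for every $x$-derivative, with $c_1/4$ in place of $c_1/2$. For $|\beta|>\e_1\lambda$, the factor $w^\beta$ supplies at least this decay when $|w|$ is small. So the series converges, with all derivatives, for $|\zeta-\zeta_*|\le\delta e^{c_1/8}$ and small $x$ and $w$. The equation and the vanishing for $x_1<0$ persist by analytic continuation.
\end{proof}

\begin{lemma}\label{lem:ucp}
Suppose there is a local solution at $e_0$. Suppose also that for every $\xi\in\R^n\setminus0$ there is a local solution at some $z$ with $\xi\cdot z=0$. Then $f=dw$ near $0$, for a smooth field $w$ vanishing for $x_1<0$. For $m=0$ this means $f=0$ near $0$.
\end{lemma}

\begin{proof}
Let $\Xi=\xi-\I\tau\,\D x_1$ be nonzero, with $\xi$ real and $\tau\ge0$. The complex hyperplane $\Xi^\perp$ contains a point at which there is a local solution. For $\tau=0$ this is the hypothesis. For $\tau>0$ take $(1,\zeta,0)$ with $\zeta=-\xi_0/(\xi_1-\I\tau)$. This number is zero or non-real, so Lemma \ref{lem:hartogs} applies.

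By compactness there are finitely many balls $B_i\subset\C^n$, with $B_0$ centered at $e_0$, such that every $\Xi^\perp$ meets some $\frac12B_i$. We may assume that solutions $u_i$ are defined near $\{0\}\times\overline{4B_i}$. They need not agree on overlaps.

\emph{An estimate for fixed velocity.} We claim that, for large $K$ and a cutoff $\chi$ equal to $1$ near $0$ with sufficiently small support,
\begin{equation}\label{eq:point}
\|\chi e^{\tau\vp}u_i(\cdot,z)\|_{L^2}\le C\tau^{-1/2}\|\chi e^{\tau\vp}f\|_{L^2}+Ce^{-c\tau},\qquad z\in3B_i,\ \tau\gg1 .
\end{equation}
By Cauchy's formula in $z_1$, it suffices to prove this on compact subsets of $4B_i\setminus\{z_1=0\}$. Let $\chi_1(v)$ equal $1$ near $z$ and be supported where $|v_1|\ge c$. Put
\[
h=\chi\chi_1e^{\tau\vp-\tau|v-z|^2}u_i,\qquad b_l=\p_{\bar v_l}+\tau(v_l-z_l).
\]
Since $u_i$ is holomorphic, $b_lh=O(e^{-c\tau})$. Since $[b_l,b_l^*]=2\tau$, it follows that $\|b_l^*h\|^2\le2\tau\|h\|^2+Ce^{-c\tau}$. The equation $Xu_i=f$ becomes
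\[
P_vh=\chi\chi_1e^{\tau\vp-\tau|v-z|^2}f-\Gamma(v,v)\cdot b^*h+O(e^{-c\tau}),
\]
where
\[
P_v=v\cdot(\p_x-\tau\nabla\vp)-2\tau\,\Gamma(v,v)\cdot(\bar v-\bar z).
\]
For fixed $v$ this is an operator in $x$, and
\[
[P_v^*,P_v]=2\tau\vp''(v,\bar v)+O(\tau)\ge\tau(cK-C).
\]
For large $K$ we can thus absorb the term $b^*h$. This gives $\tau\|h\|^2\le C\tau^{-n}\|\chi e^{\tau\vp}f\|^2+Ce^{-c\tau}$. The sub-mean value inequality gives $\|h\|^2\ge c\tau^{-n}\|\chi e^{\tau\vp}u_i(\cdot,z)\|^2$, and \eqref{eq:point} follows. The choice of $K$ depends only on the metric and the balls.

\emph{Choice of gauge.} Pass to the coordinates $y=(x_0,-\vp,x'')$ and the induced fibre coordinates. The Jacobian is the identity at $0$, and we take the support of $\chi$ so small that it is close to the identity there. Fix points of $\frac12B_0$ that are unisolvent for homogeneous polynomials of degree $m-1$. Let $w(y,\cdot)$ interpolate $u_0(y,\cdot)$ at these points, with $w=0$ if $m=0$. Replace each $u_i$ by $u_i-w$, and $f$ by $f-dw$. Estimate \eqref{eq:point} applies to the new functions, and $u_0$ now vanishes at the chosen points. We show that $f=0$ near $0$.

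Put $F=\chi e^{-\tau y_1}f$ and $U_i=\chi e^{-\tau y_1}u_i$. By \eqref{eq:point} and Cauchy's inequalities in $v$,
\[
(v\cdot\p_y+\tau v_1)U_i=F+E_i,\qquad\|E_i\|_{L^2(\R^n\times B_i)}\le C\tau^{-1/2}\|F\|+Ce^{-c\tau},
\]
where $E_i$ is holomorphic in $v$. After Fourier transformation in $y$, this reads
\[
\I(\Xi\cdot v)\hat U_i=\hat F+\hat E_i,\qquad\Xi=\xi-\I\tau\,\D y_1 .
\]
Fix $\xi$, and put $\mathsf e=\sum_i\|\hat E_i(\xi,\cdot)\|_{L^2(B_i)}$. Choose $i$ such that $\Xi^\perp$ meets $\frac12B_i$. On $\Xi^\perp\cap B_i$ the polynomial $\hat F$ equals $-\hat E_i$. Therefore
\[
\hat F=\I(\Xi\cdot v)q+q',
\]
with homogeneous polynomials $q$ and $q'$ of degrees $m-1$ and $m$, and $|q'|\le C\mathsf e$.

On $B_0$ we then have $\I(\Xi\cdot v)(\hat U_0-q)=q'+\hat E_0$. Division of holomorphic functions by a linear form gives $|\Xi|\,|\hat U_0-q|\le C\mathsf e$ on $\frac12B_0$. At the interpolation points $\hat U_0=0$, so $|\Xi|\,|q|\le C\mathsf e$. Thus $|\hat F|\le C\mathsf e$, uniformly in $\Xi$. Plancherel's theorem yields
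\[
\|F\|\le C\tau^{-1/2}\|F\|+Ce^{-c\tau}.
\]
Letting $\tau\to\infty$, we get $\chi f=0$ where $y_1<c$.
\end{proof}

\section{Uniqueness for an open set of sources}\label{sec:open}

\begin{proposition}\label{prop:open}
Let $M$ satisfy the Sturm condition. Let $W\Subset N^\circ\setminus M$ be a union of open coordinate balls of one fixed radius, and suppose that $W$ meets $\exp_x(\xi^\perp)$ for every $(x,\xi)\in T^*M\setminus0$. If $f$ is smooth on $N$, supported in $M$, and $\Dc f(a,\cdot)=0$ for $a\in W$, then $f=dw$ with $w$ smooth and supported in $M$.
\end{proposition}

\begin{proof}
Define $\Uc$ and $u$ as in \S\ref{sec:an}. Let $O$ be the set of points having a neighbourhood over which $u$ agrees, on all of $\Uc$, with a smooth tensor field of rank $m-1$. For $m=0$ we require $u=0$. The set $O$ is open and contains $N^\circ\setminus M$. It suffices to prove that $O=N^\circ$.

Otherwise some coordinate ball contained in $O$ has a boundary point outside $O$. This point lies in $M$. Choose coordinates centered there in which the ball is locally $\{x_1<0\}$. By hypothesis the fibre $\Uc_0$ meets every real hyperplane. After a linear change preserving $x_1$, we may assume $e_0\in\Uc_0$.

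Subtract from $u$ the tensor field that interpolates it at fixed unisolvent directions in $\Uc_0$, and change $f$ accordingly. Then $u$ and $f$ vanish for $x_1<0$. By Proposition \ref{prop:an}, $u$ gives a local solution at every point of $\Uc_0$. By Lemma \ref{lem:ucp}, after a second subtraction we have $Xu=0$ over a neighbourhood of $0$, and still $u=0$ for $x_1<0$.

For $x$ near $0$, every component of $\Uc_x$ contains the directions of the geodesics joining $x$ to one of the balls of $W$. Hence it contains a spherical cap of radius bounded below. If $x$ is close enough to $0$, an open set of these geodesics reaches $\{x_1<0\}$ within our neighbourhood, and $u$ vanishes on them. Since $u(x,\cdot)$ is analytic, it vanishes on the whole component. So $0\in O$, a contradiction.
\end{proof}

Combining Propositions \ref{prop:ell}(a), \ref{prop:vary} and \ref{prop:open}, we obtain the following statement.

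\begin{proposition}\label{prop:dense}
Let $M$ satisfy the Sturm condition. Then the curves with $V_j(\g)=0$ are dense in the set of smooth $j$-complete curves.
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Apply Proposition \ref{prop:dense} with $j=0$. If $V_0(\g_0)=0$, then Proposition \ref{prop:ell}(b) gives \eqref{eq:stab} for all curves near $\g_0$.
\end{proof}

For Theorem \ref{thm:generic} we need two lemmas. The first shows that irregular intersections are rare.

\begin{lemma}\label{lem:sard}
Let $\g$ be smooth. For almost every small $\R^n$-valued polynomial $b(s)$ of degree less than $4n$, the curve $\g+b$ has at most $2n-1$ transversal irregular intersections for each $(x,\xi)$.
\end{lemma}

\begin{proof}
By countable exhaustion, it suffices to exclude $2n$ intersections $s_i$ with $|s_i-s_l|\ge c$ for $i\neq l$, each having a time $t$ with $|t-t_0|\ge c$ at which $\sigma(t)-\sigma(t_0)=\sigma'(t)=0$.

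Choose an $\e$-net of $O(\e^{-(4n-1)})$ points in the set of $(x,\xi,s_1,\dots,s_{2n})$ with $|\xi|=1$. If $b$ is to be excluded, then the equations above and the intersection equations hold, up to errors $C\e$, at some point of the net. Here we define $\sigma$ using the projection of $\xi$ onto $\theta^\perp$.

Fix a point of the net. The map from $b$ to the positions $a_i$ and velocities $\nu_i$ of $\g+b$ at the $s_i$ is an affine surjection, uniformly. The inequality $|\xi\cdot\theta(x,a_i)|\le C\e$ confines $a_i$ to a set of measure $O(\e)$, since there are no conjugate points.

Now fix $a_i$. We have $\sigma(t)-\sigma(t_0)=\langle J_t'(0)-J'(0),\nu_i\rangle$, and the first vector is bounded away from zero. Locally in $t$, we may therefore solve for one component $\nu$ of $\nu_i$. With the other components fixed, the conditions become
\[
|\nu-h(t)|\le C\e,\qquad|h'(t)|\le C\e,
\]
where $h$ has uniformly bounded derivatives.

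Let $q>2n$. On an interval of length $\e^{1/q}$, the function $h$ is within $C\e$ in $C^1$ of a polynomial $h_1$ of degree $q$. The set $\{|h_1'|\le C\e\}$ has boundedly many components, and $h_1$ varies by $O(\e)$ on each of them. Hence $\nu$ is confined to a set of measure $O(\e^{1-1/q})$.

Altogether the excluded $b$ have outer measure $O(\e^{-(4n-1)+2n(2-1/q)})=O(\e^{1-2n/q})$, which tends to $0$.
\end{proof}

The second lemma shows that an oscillating curve detects derivatives in the source position.

\begin{lemma}\label{lem:wiggle}
Let $\g$ be smooth and $k\ge j(r+1)$. There are smooth curves $\g_\e\to\g$ in $C^r$ with the following property. Suppose that the functions $G_\e$ are bounded in $C^{k,1}$ near $\g(I)$, vanish on $\g_\e(I)$, and converge to $G$ in $C^k$ along a sequence $\e\to0$. Then all derivatives of $G$ of order at most $j$ vanish on $\g(I)$.
\end{lemma}

\begin{proof}
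Put $b_i(t)=e^{\lambda_i\sin t}$, where $\lambda_1,\dots,\lambda_n$ are linearly independent over $\mathbb Q$. The functions $t^l\,b(t+t_1)^\beta$ are linearly independent on $[-1,1]$. For $l+|\beta|\le k$ this holds uniformly in $t_1$, by periodicity.

Let $\nu=1/(r+1)$ and $\g_\e(s)=\g(s)+\e b(s/\e^\nu)$. Then $\g_\e\to\g$ in $C^r$. For $s_0\in I^\circ$, let $G_{l\beta}$ be the Taylor coefficients of $G_\e(\g(s)+y)$ at $(s_0,0)$. Substituting $s=s_0+\e^\nu t$, we get
\[
\sum_{l+|\beta|\le k}G_{l\beta}\,\e^{\nu l+|\beta|}\,t^l\,b(t+s_0/\e^\nu)^\beta=O(\e^{\nu(k+1)}),\qquad|t|\le1 .
\]
Hence $G_{0\beta}=O(\e^{\nu(k+1)-|\beta|})$, which tends to $0$ for $|\beta|\le j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal T$ be the open set of $C^r$ curves in the statement, and let $\Oc_j\subset\mathcal T$ be the open subset of $j$-complete curves. By Lemma \ref{lem:sard} and compactness of the unit cosphere bundle of $M$, the union of the $\Oc_j$ is dense in $\mathcal T$. So it suffices to find a residual subset of each $\Oc_j$.

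Fix $j$, and let $k=j(r+1)+1$. For an integer $l$, let $\mathcal K_l$ be the set of fields supported in $M$ with $\|f\|_{C^{k,1}(N)}\le l$ and $\|f^s\|_{L^2}\ge1$. This set is compact in $C^k$. Therefore
\[
\mathcal G_l=\{\g\in\Oc_j:\ \Rc_\g f\ne0\text{ for all }f\in\mathcal K_l\}
\]
is open.

To see that it is dense, take a smooth $\g\in\Oc_j$ with $V_j(\g)=0$. Such curves are dense by Proposition \ref{prop:dense}. Suppose that the curves $\g_\e$ of Lemma \ref{lem:wiggle} lie outside $\mathcal G_l$ along a sequence. Then $\Rc_{\g_\e}f_\e=0$ for some $f_\e\in\mathcal K_l$. Passing to a subsequence, $f_\e\to f\in\mathcal K_l$. Apply the lemma to $\Dc f_\e(\cdot,\omega)$ for each $\omega$. It gives $f^s\in V_j(\g)=0$, a contradiction.

For $\g\in\bigcap_l\mathcal G_l$, every smooth $f$ supported in $M$ with $\Rc_\g f=0$ has $f^s=0$. Then $f=dw$ with $w\in H^1_0(M)$. The extension of $w$ by zero is smooth, because $d$ has injective symbol.
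\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
This is the linearization argument of \cite{SU1}. For small $f$, the geodesics of the two metrics with the same endpoints are $O(\|f\|_{C^1})$ apart in $C^1$. Each is minimizing for its own metric. Equality of the distances therefore gives $\|\Rc_\g f\|_{L^\infty}\le C\|f\|_{C^1}^2$.

We also have $\|\Rc_\g f\|_{H^k}\le C\|f\|_{C^k}$. For large $k$, interpolation gives $\|f\|_{C^1}\le C\|f\|_{L^2}^{3/4}\|f\|_{C^k}^{1/4}$. Interpolating once more in \eqref{eq:stab}, we obtain
\[
\|f\|_{L^2}\le C\|f\|_{L^2}^{\frac32(1-\frac1{2k})}.
\]
The exponent exceeds $1$, so $f=0$ when $\e$ is small.
\end{proof}

\section{Some examples}\label{sec:ex}

\begin{example}
In constant curvature, $J_t'(0)$ is $J(0)$ times a function of $t$ with positive derivative. So $\sigma$ is either constant or has nowhere vanishing derivative, and every transversal intersection is regular and has no mirror points. Simple domains of constant curvature satisfy the Sturm condition. Both that condition and $0$-completeness persist under small smooth changes of the metric.
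\end{example}

\begin{example}
Every simple manifold carries $0$-complete curves. Given $(x,\xi)$, choose a finite determining set of unit vectors in $\xi^\perp$. Follow each corresponding geodesic backward to a point of $N^\circ\setminus M$, and place there a short arc with velocity $J(0)$. Constancy of the Wronskian of $\p_tJ_t$ and $J_t$ gives
\[
\sigma'(t)=|J_t'(t)|^2>0\qquad\text{for all }t>0 .
\]
These intersections are therefore regular and have no mirror points. By openness and compactness, finitely many arcs serve for all $(x,\xi)$. Taking $2n$ slightly displaced copies of each arc gives the redundant Kirillov--Tuy condition as well. The arcs may be joined into one curve, since prolonging a curve preserves both conditions.

In particular, Theorems \ref{thm:stable} and \ref{thm:generic} apply to nonempty open sets of curves around every geodesic ball in a smooth Cartan--Hadamard manifold of dimension at least three.
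\end{example}

\begin{thebibliography}{99}
\bibitem{BQ} J. Boman and E. T. Quinto, Support theorems for Radon transforms on real analytic line complexes in three-space, \emph{Trans. Amer. Math. Soc.} 335 (1993).
\bibitem{De} A. Denisjuk, Inversion of the x-ray transform for 3D symmetric tensor fields with sources on a curve, \emph{Inverse Problems} 22 (2006).
\bibitem{GU} A. Greenleaf and G. Uhlmann, Nonlocal inversion formulas for the X-ray transform, \emph{Duke Math. J.} 58 (1989).
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I--IV}, Springer, 1983--1985.
\bibitem{Ki} A. A. Kirillov, On a problem of I. M. Gel'fand, \emph{Soviet Math. Dokl.} 2 (1961).
\bibitem{KM} V. P. Krishnan and R. K. Mishra, Microlocal analysis of a restricted ray transform on symmetric $m$-tensor fields in $\R^n$, \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{KMS} V. P. Krishnan, R. K. Mishra and S. K. Sahoo, Microlocal inversion of a 3-dimensional restricted transverse ray transform on symmetric tensor fields, \emph{J. Math. Anal. Appl.} 495 (2021).
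\bibitem{MN} C. B. Morrey and L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 10 (1957).
\bibitem{PS} G. P. Paternain and M. Salo, Carleman estimates for geodesic X-ray transforms, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).
\bibitem{Ra} K. Ramaseshan, Microlocal analysis of the Doppler transform on $\R^3$, \emph{J. Fourier Anal. Appl.} 10 (2004).
\bibitem{Sm} K. T. Smith, Formulas to represent functions by their derivatives, \emph{Math. Ann.} 188 (1970).
\bibitem{SU1} P. Stefanov and G. Uhlmann, Stability estimates for the X-ray transform of tensor fields and boundary rigidity, \emph{Duke Math. J.} 123 (2004).
\bibitem{SU2} P. Stefanov and G. Uhlmann, Integral geometry of tensor fields on a class of non-simple Riemannian manifolds, \emph{Amer. J. Math.} 130 (2008).
\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995).
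\bibitem{Tuy} H. K. Tuy, An inversion formula for cone-beam reconstruction, \emph{SIAM J. Appl. Math.} 43 (1983).
\bibitem{UV} G. Uhlmann and A. Vasy, The inverse problem for the local geodesic ray transform, \emph{Invent. Math.} 205 (2016).
\bibitem{V} L. B. Vertgeim, Integral geometry problems for symmetric tensor fields with incomplete data, \emph{J. Inverse Ill-Posed Probl.} 8 (2000).
\bibitem{TT} \emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.
\bibitem{LS} \emph{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, preprint, arXiv:2612.40316.
\end{thebibliography}

\end{document}
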